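\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EX}{\mathcal{E}_X}
\newcommand{\Ep}{\mathcal{E}_\phi}
\newcommand{\Fp}{\mathcal{F}_\phi}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=(\arabic*)}
\numberwithin{equation}{section}

\title{A Characterization of the Harnack Inequality for Bernstein Functions of the Cheeger Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_X$ be a Cheeger Laplacian on a complete doubling metric measure space with a $2$-Poincar\'e inequality. We determine exactly for which Bernstein functions $\phi$ the non-negative solutions of $\phi(-\Delta_X)u=0$ satisfy a scale-invariant Harnack inequality. The criterion is quantitative, and involves only $\phi$, its L\'evy measure, and the measures of balls. We also show that solutions are H\"older continuous for every $\phi$, with exponent and constant independent of $\phi$. For the fractional powers $(-\Delta_X)^\theta$, treated by Eriksson-Bique, Giovannardi, Korte, Shanmugalingam and Speight, both estimates hold uniformly in $\theta\in(0,1)$. In $\R^n$ the criterion answers a question of Malmquist and Murugan on subordinate Brownian motions, and shows that the validity of the Harnack inequality can depend on $n$.
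\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a $2$-Poincar\'e inequality. The differential structure of Cheeger~\cite{Ch} provides a Dirichlet form $\EX$ on the Newton-Sobolev space $N^{1,2}(X)$, and with it a Laplacian $\Delta_X$. Eriksson-Bique, Giovannardi, Korte, Shanmugalingam and Speight~\cite{EGKSS} solved the Dirichlet problem for $(-\Delta_X)^\theta$, $0<\theta<1$. They proved that solutions are locally H\"older continuous and obey a Harnack inequality and maximum principles. The Harnack inequality was obtained concurrently by Baudoin, Lang and Sire~\cite{BLS}. Both papers use the extension of Caffarelli and Silvestre~\cite{CS}, and their constants depend on $\theta$ through the weight $|y|^{1-2\theta}$.

The power $\lambda^\theta$ is an example of a \emph{Bernstein function}, by which we mean a function $\phi\not\equiv0$ of the form
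\begin{equation}\label{eq:bernstein}
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\Pi(ds),\qquad b\ge0,\quad \int\min\{1,s\}\,\Pi(ds)<\infty .
\end{equation}
The operators $-\phi(-\Delta_X)$ are the generators of the semigroups subordinate to the heat flow. Our purpose is to decide for which of them the results of~\cite{EGKSS} hold. Nothing beyond~\eqref{eq:bernstein} is assumed about the non-negative measure $\Pi$.

Let $\Fp\supset N^{1,2}(X)$ be the domain of $\phi(-\Delta_X)^{1/2}$ in $L^2(X)$, and put
\[
\Ep(u,h)=\int_X\phi(-\Delta_X)^{1/2}u\;\phi(-\Delta_X)^{1/2}h\,d\mu .
\]
We call $u\in\Fp$ \emph{$\phi$-harmonic} in an open set $\Omega$ if $\Ep(u,h)=0$ for all $h\in N^{1,2}(X)$ with compact support in $\Omega$. For $\phi(\lambda)=\lambda^\theta$ one has $\Fp=B^\theta_{2,2}(X)\cap L^2(X)$, and the solutions in~\cite{EGKSS} are $\phi$-harmonic.

We write $D=\diam X\in(0,\infty]$ and take $d$ to be geodesic. This is a normalization: the length metric of $X$ is geodesic, is biLipschitz to $d$, and carries the same form $\EX$. For a non-geodesic metric one only has to enlarge the dilation factor $2$ below. A constant is \emph{structural} if it depends only on the doubling and Poincar\'e constants and on the constant comparing the Cheeger energy density with the squared minimal weak upper gradient.

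The first theorem says that everything except the Harnack inequality holds for all $\phi$.

\begin{thm}\label{thm:regularity}
Let $\phi$ be a Bernstein function and let $\Omega\subset X$ be open.
\begin{enumerate}
\item If $\Omega$ is bounded, $\mu(X\setminus\Omega)>0$ and $f\in\Fp$, then $\Ep(u,u)$ has a unique minimizer among the functions $u\in\Fp$ equal to $f$ a.e.\ in $X\setminus\Omega$. It is $\phi$-harmonic in $\Omega$, and lies between the essential infimum and supremum of $f$ over $X\setminus\Omega$.
\item Every $\phi$-harmonic function $u$ in $\Omega$ has a representative that is continuous in $\Omega$. There are structural constants $C,\alpha>0$, independent of $\phi$, such that
\[
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}{r}\Big)^{\alpha}\min\Big\{\|u\|_{L^\infty(X)},\frac{\|u\|_{L^2(X)}}{\mu(B(x,r))^{1/2}}\Big\}
\]
whenever $B(x,2r)\subset\Omega$ and $y\in B(x,r)$.
\item If $\Pi\ne0$ and such a function attains its essential supremum over $X$ at a point of $\Omega$, then it is constant on $X$.
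\end{enumerate}
\end{thm}

In $\R^n$, gradient and smoothness estimates without scaling assumptions are known for large classes of L\'evy operators; see Kulczycki and Ryznar~\cite{KR} and Grzywny and Kwa\'snicki~\cite{GK}. Their proofs use the symmetries of $\R^n$.

The Harnack inequality does not hold for all $\phi$. To state our main result, set for $x\in X$ and $t>0$
\[
\delta(t)=\frac{\phi'(1/t)}{t\,\phi(1/t)}\in(0,1],\qquad m_x(t)=\mu(B(x,\sqrt t)),\qquad M_x(t)=\int_{(t,\infty)}\frac{\Pi(ds)}{m_x(s)} .
\]
One can think of $2\delta(t)$ as the order of the operator at the length scale $\sqrt t$. For $\phi(\lambda)=\lambda^\theta$ we have $\delta\equiv\theta$.

\begin{thm}\label{thm:main}
Let $\phi$ be a Bernstein function and let $0<R_0\le D$, where $R_0=\infty$ is allowed if $X$ is unbounded. The following are equivalent.
\begin{itemize}
\item[\rm(H)] There is $H\ge1$ such that $\sup_Bu\le H\inf_Bu$ whenever $B$ is a ball of radius less than $R_0$ and $u$ is non-negative on $X$ and $\phi$-harmonic in $2B$.
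\item[\rm(C)] There is $\Lambda\ge2$ such that for all $x\in X$ and all $0<t<(R_0/\Lambda)^2$ with $\delta(t)<1/\Lambda$,
\begin{align}
m_x(t)M_x(t)&\ge\delta(t)^\Lambda\,\phi(1/t),\tag{C1}\label{C1}\\
M_x(s)&\le e^{\Lambda s/t}M_x(2s)\qquad\text{for all } t\le s\le D\sqrt t/\Lambda .\tag{C2}\label{C2}
\end{align}
\end{itemize}
Each of $H$ and $\Lambda$ can be chosen to depend only on the other and on structural constants.
\end{thm}

Condition (C) does not mention $\Delta_X$. Hence (H) is independent of the choice of Cheeger structure; in $\R^n$, for instance, it is unaffected when $\Delta$ is replaced by a symmetric uniformly elliptic operator in divergence form. It is also unaffected when $\Pi$ is replaced by a comparable measure.

The earlier work closest to Theorem~\ref{thm:main} is Euclidean. Sufficient conditions of scaling type were found by Kim and Mimica~\cite{KM} and by Grzywny~\cite{G}. Malmquist and Murugan~\cite{MM} constructed subordinate Brownian motions for which the Harnack inequality fails, and posed the problem of finding necessary and sufficient conditions. Malmquist~\cite[Theorem~1.4]{M} then gave a sufficient condition for isotropic unimodal pure jump L\'evy processes whose jump kernel satisfies $j(2r)\ge c\,j(r)$ for all $r>0$. His condition is a scale-by-scale alternative, and the alternative ``$\delta(t)\ge1/\Lambda$ or~\eqref{C1}'' is its counterpart for subordinators. Theorem~\ref{thm:main} shows that this alternative is also necessary, identifies~\eqref{C2} as the exact replacement for doubling of the kernel, and does so in all spaces $X$ as above. We do not treat unimodal processes that are not subordinate.

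On metric measure spaces, Chen, Kumagai and Wang~\cite{CKW} studied Harnack inequalities for general jump forms whose kernels are controlled by a scale function of power type. The results of~\cite{EGKSS} were extended in another direction, to non-linear operators on doubling spaces, in~\cite{CKKSS}.

The last theorem collects consequences of the criterion. Part~(3) is the answer to the question in~\cite{MM}; the probabilistic form of the Harnack inequality used there is recalled in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:consequences}\leavevmode
\begin{enumerate}
\item For $\phi(\lambda)=\lambda^\theta$, condition {\rm(H)} holds with $R_0=D$ and a structural constant $H$ that is independent of $\theta\in(0,1)$.
\item Let $X$ be unbounded, $b=0$ and $\Pi(ds)=s^{-1}e^{-s^p}ds$ with $p>0$. For every $R_0$, condition {\rm(H)} holds if and only if $p\le1$. The case $p=1$ is the operator $\log(1-\Delta_X)$.
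\item The subordinate Brownian motion in $\R^n$ with Laplace exponent $\phi$ satisfies the elliptic Harnack inequality if and only if there is $\Lambda\ge2$ such that, with $M(t)=\int_{(t,\infty)}s^{-n/2}\,\Pi(ds)$, every $t>0$ with $\delta(t)<1/\Lambda$ satisfies
\[
t^{n/2}M(t)\ge\delta(t)^\Lambda\phi(1/t)\qquad\text{and}\qquad M(s)\le e^{\Lambda s/t}M(2s)\ \text{ for all }s\ge t .
\]
\item For every $n\ge1$ there is a subordinator for which this inequality holds in $\R^n$ and fails in $\R^{n+1}$.
\end{enumerate}
\end{thm}

Elliptic extensions of Caffarelli--Silvestre type correspond to \emph{complete} Bernstein functions only~\cite{KMu}, and we use a parabolic extension instead. If $u$ is $\phi$-harmonic in $\Omega$, then its heat flow can be continued to all negative times as a solution of the heat equation in $\R\times\Omega$, and the continuation preserves positivity (Proposition~\ref{prop:extension}). In the probabilistic picture of Molchanov and Ostrovskii~\cite{MO}, this amounts to replacing the Bessel process in the extra variable by the overshoot process of the subordinator. Section~\ref{sec:extension} contains this construction. The two implications of Theorem~\ref{thm:main} are treated in Sections~\ref{sec:suff} and~\ref{sec:nec}, and the proofs are completed in Section~\ref{sec:proofs}.

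\section{Background and Notation}\label{sec:background}

The letters $C,c,N$ denote positive constants that may change from line to line. Unless stated otherwise they are structural, with further dependence shown by a subscript. We write $L=-\Delta_X$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(X)$.

\subsection{Volume Growth and the Heat Equation}

We refer to~\cite{HKST} and~\cite[Section~2]{EGKSS} for Newton-Sobolev spaces and the form $\EX$. The space $X$ is proper and connected. There are structural $Q,q>0$ such that for $0<t\le s$,
\begin{equation}\label{eq:volume}
\frac{m_x(s)}{m_x(t)}\le C\Big(\frac st\Big)^Q,\qquad
\frac{m_x(s)}{m_y(s)}\le C\Big(1+\frac{d(x,y)^2}{s}\Big)^Q,\qquad
\frac{m_x(t)}{m_x(s)}\le C\Big(\frac ts\Big)^q\ \text{ if }s\le D^2 .
\end{equation}
For each $x\in X$ and $0<r<D/2$ there is a point at distance $r$ from $x$.

A function $w\in L^2_{loc}(I;N^{1,2}_{loc}(\Omega))$ is \emph{caloric} in $I\times\Omega$ if
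\begin{equation}\label{eq:caloric}
\int_I\big(-\chi'(t)\langle w(t),h\rangle+\chi(t)\,\EX(w(t),h)\big)\,dt=0
\end{equation}
for all $\chi\in C_c^\infty(I)$ and all $h\in N^{1,2}(X)$ with compact support in $\Omega$. After multiplication by a Lipschitz cut-off function, such a $w$ has a time derivative in $L^2_{loc}(I;N^{1,2}(X)^*)$, so it is a local weak solution in the sense of Sturm~\cite{St2,St3}. His theory applies to $\EX$; see~\cite[Section~2.5]{EGKSS}. It gives the following facts.

The semigroup $P_t=e^{-tL}$ has a continuous symmetric kernel $p_t$ of total mass one, and
\begin{equation}\label{eq:gauss}
\frac{c}{m_x(t)}e^{-c_1d(x,y)^2/t}\le p_t(x,y)\le\frac{C}{m_x(t)}e^{-c_2d(x,y)^2/t},\qquad
\int_{X\setminus B(x,r)}p_t(x,\cdot)\,d\mu\le Ce^{-cr^2/t},
\end{equation}
where $0<c_2\le c_1$. Caloric functions have continuous representatives, which satisfy the estimates below.
\begin{itemize}
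\item[(P1)] Let $K\ge1$ and $r^2/K\le t_2-t_1\le Kr^2$. If $w\ge0$ is caloric in $(t_1-r^2/K,\infty)\times B(x,2r)$, then $w(t_1,y_1)\le C_K\,w(t_2,y_2)$ for $y_1,y_2\in B(x,r)$.
\item[(P2)] There is a structural $\alpha>0$ such that if $w$ is caloric in $\R\times B(x,2r)$ and $(t',y)\in\mathcal Q:=[t-r^2,t]\times B(x,r)$, then
\[
|w(t,x)-w(t',y)|\le C\Big(\frac{\sqrt{t-t'}+d(x,y)}{r}\Big)^\alpha\sup_{\mathcal Q}|w| .
\]
\item[(P3)] In the situation of (P2), $\displaystyle\sup_{\mathcal Q}w^2\le\frac{C}{r^2m_x(r^2)}\int_{t-4r^2}^t\int_{B(x,2r)}w^2\,d\mu\,ds$.
\end{itemize}
Here (P1) is the parabolic Harnack inequality, chained along geodesics. If $y_1=y_2$, its conclusion holds for all $0\le t_2-t_1\le Kr^2$, as one sees by passing to a smaller ball centered at $y_1$. We refer to this also as (P1).

For $0\le f\in L^2(X)$ we have
\begin{equation}\label{eq:monotone}
m_x(s)P_sf(x)\le C\,m_x(s')P_{s'}f(x),\qquad 0<s\le s' .
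\end{equation}
This follows from~\eqref{eq:gauss} if $s'\ge(c_1/c_2)s$, and from (P1) otherwise.

\subsection{Subordinators}

Let $(S_r)_{r\ge0}$ be the subordinator with $\E e^{-\lambda S_r}=e^{-r\phi(\lambda)}$. Its potential measure $V(A)=\int_0^\infty\Pb(S_r\in A)\,dr$ has Laplace transform $1/\phi$. We write $V(t)=V([0,t])$. For $t\in\R$ let
\[
\sigma_t=\inf\{r\ge0:S_r>t\},\qquad Z_t=S_{\sigma_t}.
\]
Thus $Z_t\ge t$, the map $t\mapsto Z_t$ is non-decreasing and right-continuous, and $Z_t=0$ for $t<0$. We use the following standard consequences of the strong Markov property and the compensation formula; see~\cite[Chapter~III]{B}. For $\lambda>0$ and Borel $F\ge0$,
\begin{align}
\E e^{-\lambda Z_t}&=\phi(\lambda)\int_{(t,\infty)}e^{-\lambda s}\,V(ds),&&t\in\R,\label{eq:laplace}\\
\E[F(Z_t-t);Z_t>t]&=\int_{[0,t]}\int_{(t-r,\infty)}F(s+r-t)\,\Pi(ds)\,V(dr),&&t>0,\label{eq:overshoot}\\
c\le V(t)\,\phi(1/t)&\le e,&&t>0.\label{eq:renewal}
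\end{align}
Moreover, the expected number of jumps of size in a set $A$, up to and including time $\sigma_t$, is $V(t)\Pi(A)$.

\begin{lemma}\label{lem:delta}
The functions $t\phi(1/t)$ and $t\delta(t)$ are non-decreasing. Fix $T>0$, and put $\delta=\delta(T)$ and $\beta(t)=\E e^{-Z_t/T}$. Then for $t>0$ and $K\ge1$,
\[
\beta(t)\le\min\Big\{\frac{\delta T}{t},e^{-t/T}\Big\},\qquad \beta\Big(\frac{\delta T}2\Big)\ge\frac{\delta^2}{16},\qquad \delta(KT)\le C_K\,\delta^{1/(2K)} .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\phi(\lambda)/\lambda$ and $\phi'/\phi$ are non-increasing. Integrating~\eqref{eq:laplace} gives
\[
\frac1T\int_0^\infty\beta(t)\,dt=\frac{\phi(1/T)}{T}\int se^{-s/T}\,V(ds)=\delta .
\]
Since $\beta$ is non-increasing and $Z_t\ge t$, the upper bound on $\beta$ follows. Next,
\[
\frac\delta2\le\frac1T\int_{\delta T/2}^\infty\beta(t)\,dt\le\frac{\beta(\delta T/2)^{1/2}}{T}\int_0^\infty e^{-t/(2T)}\,dt=2\beta(\delta T/2)^{1/2}.
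\]
Finally, Jensen's inequality gives $\E e^{-Z_t/(KT)}\le\beta(t)^{1/K}\le(\delta T/t)^{1/(2K)}e^{-t/(2KT)}$. Integrating this against $dt/(KT)$ proves the last claim.
\end{proof}

\subsection{The Dirichlet Problem}

By the spectral theorem, for $u,h\in\Fp$,
\begin{equation}\label{eq:form}
\Ep(u,h)=b\,\EX(u,h)+\int\langle u-P_su,h\rangle\,\Pi(ds).
\end{equation}
Here $\Fp=N^{1,2}(X)$ if $b>0$, and the first term is omitted if $b=0$. Also,
\[
\langle u-P_su,u\rangle=\frac12\iint(u(x)-u(y))^2p_s(x,y)\,d\mu(x)\,d\mu(y).
\]
Hence, if $\psi$ is $\ell$-Lipschitz and $\psi(u)\in L^2(X)$, then $\psi(u)\in\Fp$ and its energy is at most $\ell^2\Ep(u,u)$.

\begin{lemma}\label{lem:dirichlet}
Part~(1) of Theorem~\ref{thm:regularity} holds. The minimizer $u$ satisfies $\Ep(u,h)=0$ for every $h\in\Fp$ that vanishes a.e.\ outside $\Omega$.
\end{lemma}

\begin{proof}
By concavity and monotonicity, $\phi(\lambda)\ge\phi(1)(1-e^{-\lambda})$. So for $h$ as in the statement,
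\[
\Ep(h,h)\ge\phi(1)\langle h-P_1h,h\rangle\ge\phi(1)\int_\Omega h^2\,P_1\one_{X\setminus\Omega}\,d\mu\ge c_{\Omega,\phi}\|h\|_2^2 ,
\]
by~\eqref{eq:gauss}. These functions $h$ therefore form a Hilbert space under $\Ep$. The Riesz representation theorem gives existence, uniqueness and the orthogonality relation. Truncating $u$ at an essential bound for $f|_{X\setminus\Omega}$ produces a competitor with no larger energy, so by uniqueness it does not change $u$.
\end{proof}

\section{The Caloric Extension}\label{sec:extension}

\begin{prop}\label{prop:extension}
Let $u$ be $\phi$-harmonic in $\Omega$, and define
\[
U(t)=\E\big[P_{t+Z_{-t}}u\big]\in L^2(X),\qquad t\in\R .
\]
Then $U$ is caloric in $\R\times\Omega$. Its continuous representative satisfies $U(0,\cdot)=u$ a.e.\ in $\Omega$, and for all $t>0$ and $x\in\Omega$,
\begin{equation}\label{eq:U}
U(t,x)=P_tu(x),\qquad U(-t,x)=\E\big[U(Z_t-t,x)\big].
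\end{equation}
\end{prop}

\begin{proof}
We have $U(t)=\Psi(t,L)u$ with $\Psi(t,\lambda)=\E e^{-\lambda(t+Z_{-t})}\in[0,1]$. By~\eqref{eq:laplace}, for $\lambda>0$,
\[
\Psi(t,\lambda)=\phi(\lambda)\int\one_{\{t+s>0\}}e^{-\lambda(t+s)}\,V(ds).
\]
Applying $\partial_t+\lambda$ to the integrand gives the Dirac mass at $t=-s$. Therefore, for $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:symbol}
\int_\R(-\chi'(t)+\lambda\chi(t))\,\Psi(t,\lambda)\,dt=\phi(\lambda)\int\chi(-s)\,V(ds).
\end{equation}
This also holds for $\lambda=0$, when both sides vanish. For $\chi\ge0$ it yields $\lambda\int\chi\Psi^2\,dt\le\lambda\int\chi\Psi\,dt\le C_{\chi,\phi}(1+\phi(\lambda))$. As $u\in\Fp$, we get $U\in L^2_{loc}(\R;N^{1,2}(X))$.

Now integrate~\eqref{eq:symbol} against the spectral measure of the pair $(u,h)$, where $h\in N^{1,2}(X)$. This shows that the left side of~\eqref{eq:caloric}, with $w=U$, equals $\Ep(u,h)\int\chi(-s)\,V(ds)$. It vanishes when $h$ has compact support in $\Omega$, so $U$ is caloric.

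The map $t\mapsto U(t)$ is left-continuous in $L^2(X)$. Hence the continuous representative agrees with $U(t)$ a.e.\ in $\Omega$ for every $t$. For $t>0$ we have $U(t)=P_tu$, and letting $t\downarrow0$ gives $U(0,\cdot)=u$ a.e.\ in $\Omega$. Thus~\eqref{eq:U} holds for a.e.\ $x\in\Omega$. For $s\ge1$ we have $|P_su(x)|\le\|p_1(x,\cdot)\|_2\|u\|_2$, so $U$ is bounded on $[0,\infty)\times A$ for every compact $A\subset\Omega$. All terms in~\eqref{eq:U} are therefore continuous in $x$, and~\eqref{eq:U} holds everywhere.
\end{proof}

From now on $u$ is identified with $U(0,\cdot)$ in $\Omega$. Note that $U\ge0$ if $u\ge0$. Two lemmas on the heat equation will be needed. The first is proved by an absorption argument of the kind used by Giaquinta and Giusti~\cite{GG}.

\begin{lemma}\label{lem:growth}
Let $T=R^2$, and let $w\ge0$ be caloric in $\R\times B(x,2R)$. If $w(-t,y)\le A(T/t)^N$ for all $0<t\le T$ and $y\in B(x,R)$, then $w(0,x)\le C_NA$.
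\end{lemma}

\begin{proof}
For $k\ge1$ put $\rho_k=(1-2^{-k})R$, and let $\Sigma_k$ be the supremum of $w$ over $\mathcal Q_k=[-\rho_k^2,0]\times B(x,\rho_k)$. These numbers are bounded, by continuity. If $(-t,y)\in\mathcal Q_k$ and $h=2^{-k-1}R$, then $[-t-h^2,-t]\times B(y,h)\subset\mathcal Q_{k+1}$. For $0<\eps<1$, (P2) gives
\[
w(-t,y)\le w(-t-\eps^2h^2,y)+C\eps^\alpha\Sigma_{k+1}\le A(2^{k+1}/\eps)^{2N}+C\eps^\alpha\Sigma_{k+1}.
\]
Choose $\eps$ with $C\eps^\alpha\le4^{-N}/2$. Then $\Sigma_k\le C_NA\,4^{Nk}+\frac124^{-N}\Sigma_{k+1}$, and iteration gives $\Sigma_1\le C_NA$.
\end{proof}

The second lemma reverses the direction of time in (P1), up to an exponentially small error. The counting argument is modeled on proofs of ratio limit theorems for Markov chains; compare~\cite{KO}. We fix a power of two $\kappa\ge2c_1/c_2$.

\begin{lemma}\label{lem:backward}
Let $K\ge1$, $T>0$, $s\ge4T$ and $0\le f\in L^2(X)$. Then for all $x\in X$,
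\[
P_sf(x)\le C_K\,P_{s-T}f(x)+Ce^{-Ks/T}P_{\kappa s}f(x).
\]
\end{lemma}

\begin{proof}
Write $A=P_{2T}=A_0+A_1$, where $A_0$ has kernel $p_{2T}(y,y')\one_{\{d(y,y')\le\ell\sqrt T\}}$. By~\eqref{eq:gauss} we can choose $\ell$, depending on $K$, so that $\eps:=\|A_1\|_{L^\infty\to L^\infty}$ satisfies $2\sqrt\eps\le e^{-16K}$. Again by~\eqref{eq:gauss}, the kernel of $A_0$ is at most $C_Kp_T$.

Let $n=\lfloor s/(4T)\rfloor\ge s/(8T)$ and $v=p_{s-2nT}(x,\cdot)$, so that $v\le C/m_x(s)$. Expand
\[
p_s(x,\cdot)=A^nv=\sum_{\omega\in\{0,1\}^n}A_{\omega_1}\cdots A_{\omega_n}v=v_0+v_1,
\]
where $v_0$ collects the words with at least $n/2$ zeros. In the expansion of $\sum_{k=1}^nA^{k-1}A_0A^{n-k}v$, each word occurs as many times as it has zeros. Hence
\[
v_0\le\frac2n\sum_{k=1}^nA^{k-1}A_0A^{n-k}v\le2C_KP_{(2n-1)T}v=2C_K\,p_{s-T}(x,\cdot).
\]
The other words contain at least $n/2$ ones, so $v_1\le C2^n\eps^{n/2}/m_x(s)\le Ce^{-2Ks/T}/m_x(s)$. We also have $v_1\le p_s(x,\cdot)$. The geometric mean of these two bounds gives
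\[
v_1(z)\le\frac{Ce^{-Ks/T}}{m_x(s)}e^{-c_2d(x,z)^2/(2s)}\le Ce^{-Ks/T}p_{\kappa s}(x,z).
\]
Integrating against $f$ completes the proof.
\end{proof}

\section{Sufficiency of the Criterion}\label{sec:suff}

In this section we assume (C), and constants may depend on $\Lambda$. Fix $x\in X$ and $0<R<R_0/(64\Lambda)$, and write $T=R^2$, $\delta=\delta(T)$, $m=m_x$ and $M=M_x$.

\begin{lemma}\label{lem:passage}
If $\delta<1/\Lambda$, then $\Pb(Z_t\le9T)\le C(T/t)^N\,V(T)m(T)M(T)$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Put $\eta=V(T)m(T)M(T)$. By~\eqref{C1} and~\eqref{eq:renewal}, $\delta^\Lambda\le C\eta$. Let $n=\lceil\Lambda\rceil$ and $\tau=t/(2n)$. If $\tau\le\Lambda\delta T$, then $1\le C\eta\,\delta^{-\Lambda}\le C(T/t)^\Lambda\eta$ and we are done.

Suppose that $\tau>\Lambda\delta T$. For $s\in[\tau,T]$, Lemma~\ref{lem:delta} gives $\delta(s)\le\delta T/s<1/\Lambda$. So~\eqref{C2} at the scale $s$ yields $M(s)\le e^\Lambda M(2s)$. It follows that $M(\tau)\le C(T/t)^{2\Lambda}M(T)$. The probability that $S$ has a jump of size in $(\tau,9T]$ up to and including time $\sigma_t$ is therefore at most
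\[
V(t)\,\Pi((\tau,9T])\le V(T)\,m(9T)M(\tau)\le C(T/t)^{2\Lambda}\eta .
\]

Let $\zeta_0=0$ and $\zeta_i=Z_{\zeta_{i-1}+\tau}$. By the strong Markov property, the increments $\zeta_i-\zeta_{i-1}$ are independent copies of $Z_\tau$. Suppose that $Z_t\le9T$ and that there is no jump of the kind just considered. Then all jumps up to and including time $\sigma_t$ have size at most $\tau$. We claim that $\zeta_i-\zeta_{i-1}\le2\tau$ for $1\le i\le n$. Indeed, by induction the $i$-th level $\zeta_{i-1}+\tau$ is at most $(2i-1)\tau<t$, so it is passed by time $\sigma_t$, with an overshoot of at most $\tau$. By Lemma~\ref{lem:delta}, this event has probability at most
\[
\Pb(Z_\tau\le2\tau)^n\le\big(e\,\E e^{-Z_\tau/T}\big)^n\le(e\delta T/\tau)^n\le C(T/t)^n\eta .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:suff}
If $u\ge0$ is $\phi$-harmonic in $B(x,2R)$, then $u(x)\le Cu(x')$ for all $x'\in B(x,R)$.
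\end{prop}

\begin{proof}
Let $U$ be the caloric extension of $u$. By Lemma~\ref{lem:growth}, it suffices to prove
\begin{equation}\label{eq:goal}
U(-t,y)\le C(T/t)^Nu(x')\qquad\text{for }0<t\le T,\ y\in B(x,R).
\end{equation}

\emph{Case 1: $\delta\ge1/\Lambda$.} Put $t_0=\delta T/2$ and $K=\log(32\Lambda^2)$. Lemma~\ref{lem:delta} gives
\[
\Pb(Z_{t_0}\le KT)\ge\delta^2/16-e^{-K}\ge1/(32\Lambda^2).
\]
The overshoot process $O_s=Z_s-s$ starts afresh at $Z_{t_0}$: by the strong Markov property at $\sigma_{t_0}$, the process $(O_{Z_{t_0}+s})_{s\ge0}$ is a copy of $(O_s)_{s\ge0}$ independent of $Z_{t_0}$. If $Z_{t_0}\le KT$, then $[Z_{t_0},Z_{t_0}+T]\subset[t_0,(K+1)T]$. So by~\eqref{eq:U},
\[
\int_{t_0}^{(K+1)T}U(-s,y)\,ds=\E\int_{t_0}^{(K+1)T}U(O_s,y)\,ds\ge\frac1{32\Lambda^2}\int_0^TU(-s,y)\,ds .
\]
Since $t_0\ge T/(2\Lambda)$, the left side is at most $CTu(x')$ by (P1). Also by (P1), $U(-t,y)\le CU(-s,y)$ for $0\le s\le t\le T$. Thus $t\,U(-t,y)\le CTu(x')$, which is~\eqref{eq:goal}.

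\emph{Case 2: $\delta<1/\Lambda$.} Put $F(s)=P_su(x)$ and
\[
\cI=\int_{(4T,\infty)}F(s-T)\,\Pi(ds).
\]
By (P1), \eqref{eq:U} and~\eqref{eq:overshoot},
\begin{equation}\label{eq:lower}
u(x')\ge c\,U(-T,x)\ge c\int_{[0,T]}\int_{(4T,\infty)}F(s+r-T)\,\Pi(ds)\,V(dr)\ge c\,V(T)\,\cI .
\end{equation}
In the other direction, (P1) gives $U(s,y)\le CF(s+T)$ for all $s\ge0$, so $U(-t,y)\le C\,\E F(Z_t-t+T)$. We split according to whether $Z_t\le9T$, and use~\eqref{eq:overshoot} and (P1) again. This gives
\begin{equation}\label{eq:upper}
U(-t,y)\le C\,\Pb(Z_t\le9T)\,F(16T)+C\,V(T)\int_{(8T,\infty)}F(s+T)\,\Pi(ds).
\end{equation}
In view of Lemma~\ref{lem:passage}, \eqref{eq:lower} and~\eqref{eq:upper}, it remains to show that
\begin{equation}\label{eq:tails}
m(T)M(T)F(16T)\le C\cI\qquad\text{and}\qquad\int_{(8T,\infty)}F(s+T)\,\Pi(ds)\le C\cI .
\end{equation}

Let $\tau\ge T$, let $k\ge1$ be a power of two, and suppose that $4k\tau\le DR/\Lambda$. For $s>4k\tau$, \eqref{eq:monotone} gives $m(\tau)F(k\tau)\le Cm(s)F(s-T)$. Dividing by $m(s)$ and integrating, we get $m(\tau)F(k\tau)M(4k\tau)\le C\cI$. Iterating~\eqref{C2} gives $M(\tau)\le e^{4k\Lambda\tau/T}M(4k\tau)$. Hence
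\begin{equation}\label{eq:block}
m(\tau)M(\tau)F(k\tau)\le Ce^{4k\Lambda\tau/T}\cI .
\end{equation}
The choice $\tau=T$, $k=16$ is allowed because $R<D/(64\Lambda)$. It proves the first part of~\eqref{eq:tails}.

For the second part, put $\Gamma=16\kappa\Lambda$ and $K=2\Gamma+2+4c_1\Gamma^2$. Lemma~\ref{lem:backward}, with $2T$ in place of $T$, gives for $s>8T$
\[
F(s+T)\le CF(s-T)+CG(s),\qquad G(s):=e^{-Ks/(2T)}F(\kappa(s+T)).
\]
We integrate $G$ over the intervals $(\tau,2\tau]$, where $\tau=2^jT$ and $j\ge3$. Suppose first that $\Gamma\tau\le DR$. We use~\eqref{eq:monotone}, the bound $\Pi((\tau,2\tau])\le Cm(\tau)M(\tau)$, and~\eqref{eq:block} with $k=4\kappa$ to get
\[
\int_{(\tau,2\tau]}G\,d\Pi\le Ce^{-K\tau/(2T)}m(\tau)M(\tau)F(4\kappa\tau)\le Ce^{-\tau/T}\cI .
\]
These terms sum to at most $C\cI$. Suppose next that $\Gamma\tau>DR$. Then $X$ is bounded and $D^2/s\le\Gamma^2s/T$ for $s>\tau$. By~\eqref{eq:gauss}, $F(\kappa(s+T))\le Ce^{2c_1D^2/s}F(s-T)$, so $G(s)\le CF(s-T)$. These intervals also contribute at most $C\cI$ in total. This proves~\eqref{eq:tails}, and with it~\eqref{eq:goal}.
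\end{proof}

\section{Necessity of the Criterion}\label{sec:nec}

\subsection{Approximation by a Single Jump}

For bounded $f\ge0$ put
\[
Jf(y)=\int P_sf(y)\,\Pi(ds).
\]
By~\eqref{eq:gauss}, $Jf$ is bounded on every set at positive distance from $\{f\ne0\}$. The next lemma says that, at a scale where $\delta$ is small, a $\phi$-harmonic function is nearly determined by a single long jump. The counterexamples in~\cite{MM} exploit the same phenomenon.

\begin{lemma}\label{lem:jump}
For each $\eps>0$ there is $\eps'>0$, depending only on $\eps$ and structural constants, with the following property. Let $T=R^2\le\eps'D^2$ and $\delta=\delta(T)\le\eps'$, and put $a=V(\sqrt\delta\,T)$. Then $\frac12\le a\,\phi(1/T)\le e$. Suppose moreover that $u=v+f$ is $\phi$-harmonic in $B(x,2R)$, where $v,f$ are bounded and non-negative, $v=0$ outside $B(x,6R)$, and $f=0$ in $B(x,2R)$. Then
\[
|u(x)-a\,Jf(x)|\le\eps\,\Sigma,\qquad\text{where }\ \Sigma=\|v\|_\infty+a\sup_{B(x,R)}Jf .
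\]
\end{lemma}

\begin{proof}
Let $t_0=\sqrt\delta\,T$ and $\eps'\le1/4$. By~\eqref{eq:laplace} and Lemma~\ref{lem:delta},
\[
a\,\phi(1/T)\ge1-\E e^{-Z_{t_0}/T}\ge1-\sqrt\delta\ge\tfrac12 .
\]
Together with~\eqref{eq:renewal}, this gives the bounds on $a$ and also $V(T)\le2ea$.

Let $w(t,\cdot)=P_tf$ for $t>0$ and $w(t,\cdot)=0$ for $t\le0$. Since $f\in L^2(X)$, we have $w\in L^2_{loc}(\R;N^{1,2}(X))$, and the left side of~\eqref{eq:caloric} equals $\chi(0)\langle f,h\rangle$. So $w$ is caloric in $\R\times B(x,2R)$, and it is continuous there by~\eqref{eq:gauss}. Put $g(t,y)=\int w(t+s,y)\,\Pi(ds)$, so that $g(0,\cdot)=Jf$. Restricting $\Pi$ to $[1/k,k]$ exhibits $g$ as an increasing limit of continuous caloric functions. We apply (P1) and (P2) to these functions and let $k\to\infty$. For $0\le\tau\le T$ and $y\in B(x,R)$ this gives
\begin{equation}\label{eq:g}
g(-\tau,y)\le C\,Jf(y),\qquad|g(-\tau,x)-Jf(x)|\le C(\tau/T)^{\alpha/2}\sup_{B(x,R)}Jf .
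\end{equation}

By~\eqref{eq:U} and~\eqref{eq:overshoot}, with the convention $P_0v(y)=u(y)$,
\begin{equation}\label{eq:split}
U(-t,y)=\E\big[P_{Z_t-t}v(y)\big]+\int_{[0,t]}g(r-t,y)\,V(dr).
\end{equation}
Hence $U\le C\Sigma$ on $[-T,0]\times B(x,R)$, and (P2) gives $|u(x)-U(-t_0,x)|\le C\delta^{\alpha/4}\Sigma$.

Now take $t=t_0$ and $y=x$ in~\eqref{eq:split}. By~\eqref{eq:g}, the integral differs from $aJf(x)$ by at most $C\delta^{\alpha/4}\Sigma$. Let $K\ge1$ satisfy $KT\le D^2$. By~\eqref{eq:gauss} and~\eqref{eq:volume}, $P_sv(x)\le CK^{-q}\|v\|_\infty$ for $s\ge KT$. By Lemma~\ref{lem:delta}, $\Pb(Z_{t_0}-t_0\le KT)\le e^{K+1}\sqrt\delta$. Altogether,
\[
|u(x)-aJf(x)|\le C\big(\delta^{\alpha/4}+e^K\sqrt\delta+K^{-q}\big)\Sigma .
\]
We choose first $K$ large and then $\eps'\le1/K$ small.
\end{proof}

For the rest of this section we assume (H), which will be applied to bounded functions only. Constants may depend on $H$. Fix $x_0\in X$, write $m=m_{x_0}$ and $M=M_{x_0}$, and put
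\[
j(\xi)=\int e^{-\xi/s}\,\frac{\Pi(ds)}{m(s)},\qquad\xi>0 .
\]
This is finite by~\eqref{eq:bernstein} and~\eqref{eq:volume}.

\subsection{Equilibrium Potentials of Annuli}

\begin{lemma}\label{lem:annulus}
There are constants $\eps_1,\vartheta\in(0,1)$ such that if $T\le\eps_1R_0^2$ and $\delta=\delta(T)\le\eps_1$, then
\[
M(s)\le C(T/s)^NM(\vartheta T)\ \text{ for }0<s\le T,\qquad m(T)M(\vartheta T)\ge c\,\delta^N\phi(1/T).
\]
\end{lemma}

\begin{proof}
Let $R=\sqrt T$, $0<\rho\le R$ and $t=\rho^2$. Let $u$ be the minimizer given by Lemma~\ref{lem:dirichlet} for
\[
\Omega=\{\rho<d(x_0,\cdot)<10R\},\qquad f_0=\min\{1,(2-d(x_0,\cdot)/\rho)_+\}.
\]
Then $0\le u\le1$. Since $\phi(\lambda)\le\phi(1/t)(1+t\lambda)$, we have
\begin{equation}\label{eq:energy}
\Ep(u,u)\le\Ep(f_0,f_0)\le C\phi(1/t)\,m(t).
\end{equation}
For small $\eps_1$ there is a unit speed geodesic $\gamma$ from $x_0$ to a point $y$ at distance $5R$. Put $z=\gamma(5\rho)$ and $B'=B(z,\rho)$. By~\eqref{eq:gauss} and~\eqref{eq:volume},
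\begin{equation}\label{eq:Pu}
P_su\ge P_s\one_{B(x_0,\rho)}\ge c\,m(t)/m(s)\quad\text{on }B',\qquad s\ge t .
\end{equation}

\emph{Step 1: an upper bound for $u$ on $B'$.} We apply Lemma~\ref{lem:jump} at $y$, with $v=u\one_{B(y,2R)}$, $f=u-v$ and $\eps=1/(2H)$. As $B(y,4R)\subset\Omega$, (H) gives $\|v\|_\infty\le Hu(y)$. This term can be absorbed, and we obtain $u(y)\le4V(T)\sup_{B(y,R)}Jf$.

The function $f$ is at most $1$ and vanishes outside $B(x_0,10R)\setminus B(y,2R)$. So by~\eqref{eq:gauss} and~\eqref{eq:volume}, $P_sf\le Cm(T)e^{-c_0T/s}/m(s)$ on $B(y,R)$, where $c_0=c_2/2$. With $j_0=j(c_0T)$ we get $u(y)\le CV(T)m(T)j_0$.

The balls $B(\gamma(\ell),4\ell/5)$, $5\rho\le\ell\le5R$, lie in $\Omega$. Applying (H) along a chain of at most $C(1+\log(R/\rho))$ of them gives
\begin{equation}\label{eq:supB}
\sup_{B'}u\le C(T/t)^N\,V(T)\,m(T)\,j_0 .
\end{equation}

\emph{Step 2: the first inequality.} By (P1), \eqref{eq:U}, \eqref{eq:overshoot} and~\eqref{eq:Pu},
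\[
u(z)\ge c\,U(-t,z)\ge c\int_{[0,t]}\int_{(2t,\infty)}P_{s+r-t}u(z)\,\Pi(ds)\,V(dr)\ge c\,V(t)\,m(t)\,M(2t).
\]
By~\eqref{eq:renewal} and Lemma~\ref{lem:delta}, $V(T)\le C(T/t)V(t)$. Since $t\in(0,T]$ is arbitrary, \eqref{eq:supB} and~\eqref{eq:volume} now give $M(s)\le C(T/s)^Nj_0$ for all $0<s\le T$. Consequently, if $\vartheta$ is a small enough constant,
\[
j_0\le M(\vartheta T)+\sum_{k\ge0}e^{-c_02^k/\vartheta}M(2^{-k-1}\vartheta T)\le M(\vartheta T)+\tfrac12j_0 .
\]
Thus $j_0\le2M(\vartheta T)$, and the first inequality follows.

\emph{Step 3: the second inequality.} Now take $t=\delta T/2$, and let $h=\int_{[0,t]}P_r\one_{B'}\,V(dr)\ge0$. By~\eqref{eq:laplace}, $h$ lies in the domain of $\phi(L)$, and $\phi(L)h=\one_{B'}-\E P_{Z_t}\one_{B'}$. By~\eqref{eq:gauss}, outside $B(x_0,10R)$ we have $h\le k:=CV(t)e^{-cT/t}$. So for small $\epsilon>0$ the function
\[
\min\Big\{1,\frac{(u+\epsilon h-\epsilon k)_+}{1-\epsilon k}\Big\}
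\]
equals $f_0$ outside $\Omega$. By minimality, $(1-\epsilon k)^2\Ep(u,u)\le\Ep(u+\epsilon h,u+\epsilon h)$. Differentiating at $\epsilon=0$ and using~\eqref{eq:energy} and~\eqref{eq:renewal}, we find
\[
\int_{B'}\big(u-\E P_{Z_t}u\big)\,d\mu=\Ep(u,h)\ge-k\,\Ep(u,u)\ge-Ce^{-c/\delta}m(t).
\]
By~\eqref{eq:volume}, $\mu(B')$ is comparable to $m(t)$, and $1/m(s)\ge ce^{-s/T}/m(T)$ for all $s>0$. So~\eqref{eq:Pu} and Lemma~\ref{lem:delta} give
\[
\sup_{B'}u\ge c\,\frac{m(t)}{m(T)}\,\E e^{-Z_t/T}-Ce^{-c/\delta}\ge c\,\delta^{Q+2}-Ce^{-c/\delta}.
\]
If $\eps_1$ is small, the right side is at least half of its first term. Combining this with~\eqref{eq:supB}, \eqref{eq:renewal} and $j_0\le2M(\vartheta T)$ proves the second inequality.
\end{proof}

\subsection{Decay of the Jump Kernel}

\begin{prop}\label{prop:nec}
Condition {\rm(C)} holds, with $\Lambda$ depending only on $H$ and structural constants.
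\end{prop}

\begin{proof}
Let $T=R^2<(R_0/\Lambda)^2$ and $\delta=\delta(T)<1/\Lambda$. We prove~\eqref{C1} and~\eqref{C2} for $x=x_0$ and $t=T$. We will require $\Lambda$ to be large finitely many times, and no other constant in the proof depends on $\Lambda$.

\emph{Step 1: proof of~\eqref{C1}.} By Lemma~\ref{lem:delta}, for large $\Lambda$ we may apply Lemma~\ref{lem:annulus} at the scale $T/\vartheta$. Since $\delta(T/\vartheta)\ge\vartheta\delta$ and $\phi(\vartheta/T)\ge\vartheta\phi(1/T)$, we obtain
\begin{equation}\label{eq:scaleT}
M(s)\le C(T/s)^NM(T)\ \text{ for }0<s\le T,\qquad m(T)M(T)\ge c\,\delta^N\phi(1/T).
\end{equation}
The second inequality gives~\eqref{C1} once $\Lambda\ge\max\{N+1,1/c\}$.

\emph{Step 2: a local inequality for the jump kernel.} Fix a Lipschitz function $f$ with $\one_{B(x_0,R/2)}\le f\le\one_{B(x_0,R)}$. By~\eqref{eq:gauss} and~\eqref{eq:volume}, there are structural $0<c_4\le c_3$ such that
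\begin{equation}\label{eq:Jj}
c\,m(T)\,j(c_3r^2)\le Jf(y)\le C\,m(T)\,j(c_4r^2)\qquad\text{if }r=d(x_0,y)\ge2R .
\end{equation}
Let $g=Jf$ outside $B(x_0,2R)$ and $g=m(T)M(T)$ in $B(x_0,2R)$. For each fixed $\xi>0$, the first inequality in~\eqref{eq:scaleT} and a dyadic decomposition show that $e^{-\xi}M(T)\le j(\xi T)\le C_\xi M(T)$. So $g$ is positive and bounded on $X$, and comparable to $m(T)M(T)$ on $B(x_0,8R)$.

We claim that there is a constant $C_1\ge1$ such that, for any given $\eps>0$ and all sufficiently large $\Lambda$,
\begin{equation}\label{eq:local}
g(y)\le C_1g(y')+C_1\eps\sup_{B(y,4R)}g\qquad\text{whenever }d(y,y')\le R .
\end{equation}
This is clear if $d(x_0,y)\le6R$. Otherwise the ball $G=B(y,4R)$ is disjoint from $B(x_0,2R)$. Let $u$ be the minimizer in $G$ with exterior values $f$. Then $v=u-f$ satisfies $0\le v\le\one_G$.

We first bound $v$. By~\eqref{eq:gauss} and~\eqref{eq:volume}, there is a structural $K_0$ such that $P_s\one_G\le1/2$ on $G$ for $s\ge K_0T$, provided that $\Lambda$ is large. Also, for large $\Lambda$,
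\[
\phi(1/T)-\Pi((K_0T,\infty))\le\frac bT+\int_{(0,K_0T]}\frac sT\,\Pi(ds)\le e^{K_0}\delta\,\phi(1/T)\le\tfrac12\phi(1/T).
\]
Let $k>0$ and $h=(v-k)_+$. We have $v=h+\min\{v,k\}$, where $\min\{v,k\}\le k\one_G$ with equality on $\{h>0\}$. Hence $\langle v-P_sv,h\rangle\ge k\int(1-P_s\one_G)h\,d\mu$. If $b>0$, strong locality gives $\EX(v,h)\ge0$ and $\EX(f,h)=0$. Since $\Ep(u,h)=0$, formula~\eqref{eq:form} yields
\[
\int_Ggh\,d\mu=-\Ep(f,h)=\Ep(v,h)\ge\frac k4\,\phi(1/T)\int_Gh\,d\mu .
\]
So $h=0$ as soon as $k\phi(1/T)>4\sup_Gg$. With $a$ as in Lemma~\ref{lem:jump}, this shows that $\|v\|_\infty\le8a\sup_Gg$.

Lemma~\ref{lem:jump} applies to $u=v+f$ at both $y$ and $y'$. It gives $|u-ag|\le9\eps a\sup_Gg$ at these two points. As $u(y)\le Hu(y')$, we get $g(y)\le Hg(y')+9(1+H)\eps\sup_Gg$. This proves~\eqref{eq:local}.

\emph{Step 3: removing the error term.} Put $\Gamma=4C_1$ and fix $\eps=1/(4C_1\Gamma^4)$. We show that
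\begin{equation}\label{eq:global}
g(y)\le\Gamma^{1+d(y,y_0)/R}g(y_0)\qquad\text{for all }y,y_0\in X .
\end{equation}
Fix $y_0$, let $\Phi=g\,\Gamma^{-d(\cdot,y_0)/R}$, and choose $y_1$ with $\Phi(y_1)>\frac12\sup_X\Phi$. Then $\sup_{B(y_1,4R)}g\le2\Gamma^4g(y_1)$. So the last term in~\eqref{eq:local} can be absorbed at $y_1$, and
\[
g(y_1)\le2C_1g(y')\qquad\text{whenever }d(y_1,y')\le R .
\]
If $d(y_1,y_0)>R$, take $y'$ at distance $R$ from $y_1$ on a geodesic to $y_0$. Then $\Phi(y')\ge\Gamma\Phi(y_1)/(2C_1)=2\Phi(y_1)>\sup_X\Phi$, which is impossible. Hence $d(y_1,y_0)\le R$, and $\sup_X\Phi\le2g(y_1)\le\Gamma g(y_0)$. This is~\eqref{eq:global}.

\emph{Step 4: proof of~\eqref{C2}.} Let $\kappa_1=(2c_3/c_4)^{1/2}$. If $2R\le r<D/(2\kappa_1)$, there are points at distances $r$ and $\kappa_1r$ from $x_0$. Applying~\eqref{eq:global} and~\eqref{eq:Jj} to them gives
\begin{equation}\label{eq:jdecay}
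j(c_3r^2)\le e^{C_2r/R}\,j(2c_3r^2).
\end{equation}
Fix $\ell\ge2$ with $c_3\ell^2/2-C_2\ell\ge\log2$, and require $\Lambda>2\kappa_1\ell$. Given $T\le s\le DR/\Lambda$, we may use~\eqref{eq:jdecay} with $r=\ell s/R$. Put $\xi=c_3r^2=c_3\ell^2s^2/T$. Splitting the integral at $2s$ shows that $j(2\xi)\le e^{-\xi/(2s)}j(\xi)+M(2s)$. Therefore
\[
j(\xi)\le e^{(C_2\ell-c_3\ell^2/2)s/T}j(\xi)+e^{C_2\ell s/T}M(2s)\le\tfrac12j(\xi)+e^{C_2\ell s/T}M(2s).
\]
We conclude that
\[
M(s)\le e^{\xi/s}j(\xi)\le2e^{(c_3\ell^2+C_2\ell)s/T}M(2s),
\]
which gives~\eqref{C2} for large $\Lambda$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Part~(1) is Lemma~\ref{lem:dirichlet}. For part~(2), the extension $U$ of Proposition~\ref{prop:extension} satisfies $\|U(t)\|_{L^p(X)}\le\|u\|_{L^p(X)}$ for all $t$ and $p\in\{2,\infty\}$. The estimate follows from (P2) and (P3) at time $0$.

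For part~(3), suppose that $u\le k$ a.e.\ and $u(x_0)=k$ for some $x_0\in\Omega$. Then $k-U$ is non-negative and caloric, and it vanishes at $(0,x_0)$. By (P1), $U(-t,x_0)=k$ for small $t>0$. Since $\Pi\ne0$, \eqref{eq:overshoot} shows that $\Pb(Z_t>t)>0$ for small $t>0$. So by~\eqref{eq:U}, $P_su(x_0)=k$ for some $s>0$. As $p_s>0$, we get $u=k$ a.e.\ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:nec} shows that (H) implies (C). Conversely, assume (C). Let $B$ have radius $r<R_0$, and let $u\ge0$ be $\phi$-harmonic in $2B$. Any two points of $B$ are joined, through the center, by a curve in $B$ of length less than $2r$. Applying Proposition~\ref{prop:suff} with $R=r/(64\Lambda)$ at most $128\Lambda+1$ times along this curve gives (H).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}]
To verify (C) it is enough to show, whenever $\delta(t)$ is small, that $m_x(t)M_x(t)\ge c\,\delta(t)^N\phi(1/t)$ and that $M_x(s)\le Ce^{Cs/t}M_x(2s)$ for $s\ge t$. The constants are then absorbed by enlarging $\Lambda$. In parts (2) and (4) they may depend on $p$ and $n$.

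(1) Here $\delta\equiv\theta$ and $\Pi(ds)=\frac{\theta}{\Gamma(1-\theta)}s^{-1-\theta}ds$, with $\Gamma$ the Gamma function. For $\theta\ge1/2$ there is nothing to check. For $\theta<1/2$ we have $m_x(t)M_x(t)\ge c\,\Pi((t,2t])\ge c\,\theta\,t^{-\theta}$. A change of variables and~\eqref{eq:volume} give $M_x(s)\le CM_x(2s)$. These constants are independent of $\theta$, and hence so are $\Lambda$ and $H$.

(2) We have $\delta(t)\phi(1/t)=t^{-1}\int_0^\infty e^{-s/t}e^{-s^p}ds\le1$. As $\phi$ is unbounded, $\delta(t)\to0$ when $t\to0$. As $\phi'(0+)<\infty$, $\delta$ is bounded below on $[1,\infty)$, so only $t\le1$ matters. For such $t$,
\[
m_x(t)M_x(t)\ge c\,\Pi((t,2t])\ge c\ge c\,\delta(t)\phi(1/t).
\]
Moreover $M_x(s)-M_x(2s)\le1/m_x(s)$ and $M_x(2s)\ge ce^{-(4s)^p}/m_x(s)$. If $p\le1$, it follows that $M_x(s)\le Ce^{4s/t}M_x(2s)$, and (C) holds.

Now let $p>1$. If (C) held, then for a fixed small $t$ we would get $M_x(s)\ge e^{-\Lambda s/t}M_x(t)>0$ for all $s=2^kt$, by iterating~\eqref{C2}. This contradicts the bound $M_x(s)=O(e^{-s^p})$ as $s\to\infty$.

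(3) Let $Y$ be the L\'evy process in $\R^n$ with generator $-\phi(-\Delta)$, and let $\tau_G$ be its exit time from $G$. In~\cite{MM}, a function $u\ge0$ is harmonic for $Y$ in $\Omega$ if $u(x)=\E_xu(Y_{\tau_G})$ for all open $G\Subset\Omega$ and $x\in G$. The elliptic Harnack inequality asks that such a function, if harmonic in a ball, have comparable values on a fixed fraction of that ball, with a constant independent of the ball. By chaining, the fraction does not matter. The condition in the statement is (C) for $X=\R^n$ and $R_0=\infty$, so we only need to compare the two notions of harmonicity.

Let $G$ be a ball, let $f\in\Fp$ be bounded and quasi-continuous, and put $u_f(x)=\E_xf(Y_{\tau_G})$. By~\cite[Theorems~4.4.3 and~4.6.5]{FOT}, $u_f-f$ belongs to the closure $\Fp^G$ of $C_c^\infty(G)$ in $\Fp$, and $u_f$ is $\Ep$-orthogonal to $\Fp^G$. In particular $u_f$ is $\phi$-harmonic in $G$. By the strong Markov property, it is also harmonic for $Y$ in $G$.

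The function $u_f$ is continuous in $G$. Indeed, if $S$ is a compound Poisson process, then $u_f$ agrees on $G$ with its convolution with the law of the first jump of $Y$, which has a density. Otherwise $Y_t$ has a density, and the continuous functions $x\mapsto\E_xu_f(Y_t)$ differ from $u_f$ by at most $2\|f\|_\infty\Pb_x(\tau_G\le t)$. This tends to $0$ locally uniformly in $G$ as $t\to0$.

Assume (C), and hence (H). Then $u_f(x)\le Hu_f(y)$ for $x,y\in\frac12G$ and $0\le f\in C_c^\infty(\R^n)$. So the law of $Y_{\tau_G}$ under $\Pb_x$ is at most $H$ times its law under $\Pb_y$. This gives the elliptic Harnack inequality for $Y$.

Conversely, assume that inequality. Let $u\ge0$ be bounded and $\phi$-harmonic in a ball $G$, and let $f$ be a bounded non-negative quasi-continuous version of $u$. Then $u_f-f$ lies in $\Fp^G$ and is $\Ep$-orthogonal to it, so $u=u_f$ a.e. After chaining, we obtain (H) for bounded functions. This is all that Section~\ref{sec:nec} uses, so (C) holds.

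(4) Let $s_k=2^{-k^2}$ for $k\ge1$. Take $b=0$, and let $\Pi$ consist of atoms of mass $s_k^{n/2}$ at the points $s_k$, together with $s^{-3}ds$ on $(1,\infty)$. Then $\phi$ is bounded and $\phi'(0+)<\infty$. So $\delta$ is bounded below on $[1,\infty)$, while for $t\le1$,
\[
\delta(t)\le\frac1{\phi(1)}\int\frac st\,e^{-s/t}\,\Pi(ds)\le Ct^{1/4}\int s^{-1/4}\,\Pi(ds)\le Ct^{1/4}.
\]
In dimension $n$ we have $M(s)=\#\{k:s_k>s\}+c\max\{1,s\}^{-2-n/2}$. Thus $M(s)\le CM(2s)$ for all $s>0$, and $t^{n/2}M(t)\ge ct^{n/2}\ge c\,\delta(t)^{2n}\phi(1/t)$ for $t\le1$. The condition in part~(3) therefore holds.

In dimension $n+1$ we have $M(s_k/2)\ge s_k^{-1/2}$ and $M(s_k)\le Cs_{k-1}^{-1/2}$. So $M(s_k/2)/M(s_k)\to\infty$, while $\delta(s_k/2)\to0$. For every $\Lambda$, the condition in part~(3) fails at $s=t=s_k/2$ when $k$ is large.
\end{proof}

\end{document}
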